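\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Blow up of the first eigenfunction by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first eigenfunction of $\epsilon\Delta_g+(b,\nabla)+c$ on a closed
Riemannian manifold as $\epsilon$ tends to zero. For $b=0$, the
selection-concentration theorem of Holcman and Kupka states that its blow-ups
converge to Gaussians, and that they survive only at those minima of $c$ where
the harmonic ground energy is least.

We prove this theorem by comparing with three explicit functions, at one point
each. The argument uses no variational principle, no partition of unity, no
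spectral theory of the harmonic oscillator and no probability. It applies
without change when $b$ is the gradient of a Morse function. The concentration
theorem for Morse-Smale fields is obtained from one integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(V,g)$ is a compact connected Riemannian manifold of dimension $m$
without boundary, and $\Delta_g=-\operatorname{div}\nabla$. Given a smooth
vector field $b$ and a smooth function $c$, we are interested in the first
eigenvalue $\lambda_\epsilon$ and the positive eigenfunction $u_\epsilon$ of
\begin{equation}\label{eq}
\epsilon\Delta_g u_\epsilon+(b,\nabla u_\epsilon)_g+c\,u_\epsilon
=\lambda_\epsilon u_\epsilon
\end{equation}
for small $\epsilon>0$. The only property of the pair
$(\lambda_\epsilon,u_\epsilon)$ that we use is that $u_\epsilon$ is a smooth
positive solution of (\ref{eq}).

When $b=0$ this is the semi-classical problem of Simon \cite{Si} and
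Helffer-Sj\"ostrand \cite{HS}. The main theorem of Holcman and Kupka
\cite[Theorem 2]{HK} describes the limits of $u_\epsilon/\max u_\epsilon$ at the
scale $\epsilon^{1/4}$ around each minimum of $c$. Their proof combines an
expansion of the Rayleigh quotient, a long Feynman-Kac estimate of the decay of
$u_\epsilon$, and the spectrum of the Hermite operator.

The usual shorter route is the harmonic approximation \cite{Si},
\cite[Chapter 11]{CFKS}. There one bounds $\lambda_\epsilon$ from above with
trial functions, and bounds the operator from below by the IMS formula with a
partition of unity depending on $\epsilon$. The spectral gap of the oscillator
then locates $u_\epsilon$ in $L^2$, and elliptic estimates are needed to pass to
smooth convergence and to the normalization by the maximum. That method also
reaches the excited states, which ours does not. Another route is variational
blow-up, based on energy estimates, a compact embedding and the uniqueness of a
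limiting minimizer; see \cite{GLZ} for a recent instance.

When there is a drift, Kifer \cite{Ki} identified the limit of
$\lambda_\epsilon$ as a topological pressure. For gradient fields this limit is
computed variationally in \cite{CL} and, on closed manifolds, in \cite{XZ}.
Sub- and supersolutions built region by region give limits of this kind in
\cite{LLPZ}. Blow-up profiles at hyperbolic zeros are obtained in \cite{PR}
through viscosity solutions of a Hamilton-Jacobi equation.

The proof given here rests on the positivity of $u_\epsilon$. A Gaussian minus a
constant bounds the eigenvalue. An exponential of the potential itself bounds
the eigenfunction on the whole manifold, at all wells at once. A multiple of the
Gaussian identifies the limit, and this last comparison also selects the wells.
There is no cut-off function and no error term to be estimated, and no integral
occurs before the final use of dominated convergence.

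\bigskip
\noindent{\bf The paper contains proofs of the following results:}
\begin{itemize}
\item Theorem \ref{main} is the selection-concentration theorem
\cite[Theorem 2]{HK}. Its whole proof is in subsections \ref{aux} and
\ref{proof}.
\item Theorem \ref{weights} gives the weights of the limit measures
\cite[Theorem 3]{HK}.
\item Theorem \ref{grad} treats gradient fields \cite[Theorems 5 and 6]{HK}. It
is a special case of the first two.
\item Theorem \ref{ms} is the concentration theorem for Morse-Smale fields
\cite[Theorem 7]{HK}.
\end{itemize}

\noindent{\bf Remarks.} No result of \cite{HK} is used. What we offer is the
proof as a whole; each of its devices has a history. Lemma \ref{touch} is
Barta's inequality \cite{Ba}, see also \cite{BNV}. The truncated Gaussian of
Proposition \ref{eig} appears in \cite{HK}, both as a trial function and,
following Friedman \cite{Fr}, as a subsolution. Pointwise decay by comparison is
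classical \cite{Si75}. The closest precedent we know for Proposition
\ref{decay} is Appendix 2 of \cite{HK}, where the eigenfunction is multiplied by
powers of the potential and examined at a maximum point. Using an exponential
instead of the powers removes the induction made there and makes the stochastic
analysis unnecessary. Proposition \ref{liou} adapts the standard sliding proof
that a principal eigenvalue is simple \cite{BNV,BR}.

\subsection{Notations}

We write $d_g$ for the distance, $B_P(\delta)$ for a geodesic ball, and
$\Delta_E=-\sum\partial_i^2$ on $\R^m$. With these signs, \emph{the Laplacian of
a function is $\geq0$ at a local maximum and $\leq0$ at a local minimum}. The
$C^\infty$ topology is that of locally uniform convergence of all derivatives.
Two textbook facts are used.
\begin{itemize}
\item[(A)] \emph{Strong maximum principle.} Let $U$ be continuous on $\R^m$ and
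let $z\geq0$ be a $C^2$ function with $\Delta_Ez+Uz\geq0$. If $z$ vanishes at
one point, then $z\equiv0$. (This is \cite[Theorem 3.5]{GT}, applied on balls
with $\max(U,0)$ in place of $U$.)
\item[(B)] \emph{Interior compactness.} Let $A_n$ be linear second order
operators on balls exhausting $\R^m$, whose coefficients converge in the
$C^\infty$ topology to those of an elliptic operator $A$. If $A_nw_n=0$ and
$|w_n|\leq1$, then a subsequence of $w_n$ converges in the $C^\infty$ topology
to a solution of $Aw=0$. (This follows from the Schauder estimate
\cite[Theorem 6.2]{GT} for the equation and its derivatives, and Ascoli's
theorem.)
\end{itemize}

When $b=0$ we assume that the global minima of $c$ are nondegenerate, and we put
\begin{equation}\label{dict}
h=\sqrt\epsilon,\quad W=c-\min c,\quad r=0,\quad
\mu_h=\frac{\lambda_\epsilon-\min c}{\sqrt\epsilon},\quad
v_h=\frac{u_\epsilon}{\max u_\epsilon}.
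\end{equation}
Then (\ref{eq}) takes the form
\begin{equation}\label{H}
H_hv_h=\mu_hv_h,\qquad H_h=h\Delta_g+\frac Wh+r,\qquad v_h>0,\quad\max_Vv_h=1 .
\end{equation}
From now on $r$ is any smooth function, and $W\geq0$ is any smooth function
whose zero set $Z$ is nonempty and consists of nondegenerate minima. In
particular $Z$ is finite. Carrying $r$ along costs nothing and will give the
gradient case.

\subsection{Normal coordinates}

Choose $\delta$ below the injectivity radius and so small that the balls
$B_P(\delta)$, $P\in Z$, are disjoint. On each of them take normal coordinates
$x$ in which
\[
W(x)=q_P(x)+O(|x|^3),\qquad q_P(x)=\sum_{i=1}^m\lambda_i(P)x_i^2,\qquad
\lambda_i(P)>0 .
\]
By this expansion near $Z$, and by compactness away from $Z$, there are
constants $\kappa,a>0$ such that, on all of $V$,
\begin{equation}\label{W}
W\geq\kappa\,d_g(\cdot,Z)^2,\qquad a^2|\nabla W|_g^2\leq W/2 .
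\end{equation}

The blow-up of $v_h$ at $P$ is the function
\[
w_{P,h}(y)=v_h(\sqrt h\,y)\quad\text{for }|y|<\delta/\sqrt h,
\]
extended by $0$ to $\R^m$. In the variable $y$ the operator $H_h$ reads
\[
-\sum_{i,j}g^{ij}(\sqrt h\,y)\Big(\partial_i\partial_j
-\sqrt h\sum_k\Gamma_{ij}^k(\sqrt h\,y)\,\partial_k\Big)
+\frac{W(\sqrt h\,y)}h+r(\sqrt h\,y).
\]
As $h\to0$, its coefficients converge in the $C^\infty$ topology to those of
\[
H_P=\Delta_E+q_P+r(P).
\]

\section{Blow up analysis without a vector field}

\subsection{Main theorem}

\begin{Defi}
For $P\in Z$ let
\[
G_P(y)=\exp\Big(-\frac12\sum_{i=1}^m\sqrt{\lambda_i(P)}\,y_i^2\Big),\qquad
\Lambda(P)=r(P)+\sum_{i=1}^m\sqrt{\lambda_i(P)} .
\]
Let $\Lambda=\min_{P\in Z}\Lambda(P)$ and $Z_*=\{P\in Z:\Lambda(P)=\Lambda\}$.
\end{Defi}

Differentiating twice gives $H_PG_P=\Lambda(P)G_P$. This is all that we need to
know about the harmonic oscillator.

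\begin{theorem}\label{main}{\bf Selection and concentration.}
Every sequence of values of $h$ tending to $0$ has a subsequence $h_n$ along
which the following holds for all $P\in Z$.
\begin{itemize}
\item[(i)] $w_{P,h_n}$ converges to a function $w_P$, both in $L^2(\R^m)$ and in
the $C^\infty$ topology.
\item[(ii)] $\mu_{h_n}$ has a limit $\lambda$, and $H_Pw_P=\lambda w_P$,
$0\leq w_P\leq1$.
\item[(iii)] If $\Lambda(P)>\Lambda$, then $w_P=0$.
\item[(iv)] If $P$ is a limit point of a sequence $Q_n$ of global maximum points
of $v_{h_n}$, then $\Lambda(P)=\Lambda$ and $w_P=G_P$.
\item[(v)] In every case $\lambda=\Lambda$ and $w_P=f_PG_P$ with
$0\leq f_P\leq1$.
\item[(vi)] Case (iv) occurs for at least one $P$.
\end{itemize}
Moreover, as $h\to0$, $\mu_h$ tends to $\Lambda$ and the global maximum points
of $v_h$ are at distance $o(\sqrt h)$ from $Z_*$.
\end{theorem}

\noindent{\bf Remark.} With the choice (\ref{dict}) we have
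$\sqrt h=\epsilon^{1/4}$, the sets $Z$ and $Z_*$ are the sets $C_{\min}$ and
$C_{\min\min}$ of \cite{HK}, and (i)--(vi) are items (i)--(vi) of
\cite[Theorem 2]{HK}. Two slips of the printed text are corrected. The numbers
$\lambda_i(P)$ must be half the eigenvalues of the Hessian, as they are in the
computations of \cite{HK}. The strict inequality $w_P>0$ printed in (ii) is
incompatible with (iii); by (v), it holds exactly when $f_P>0$.

\subsection{Auxiliary propositions}\label{aux}

\begin{lem}\label{touch}
Let $\varphi$ be of class $C^2$ near a point $x$. If $\varphi/v_h$ has a local
maximum at $x$, then $H_h\varphi\geq\mu_h\varphi$ at $x$. If it has a local
minimum at $x$, then $H_h\varphi\leq\mu_h\varphi$ at $x$.
\end{lem}

\Proof Let $t=\varphi(x)/v_h(x)$. The function $\varphi-tv_h$ vanishes at $x$
and has there a local maximum, respectively a local minimum. At $x$ we have
\[
H_h\varphi-\mu_h\varphi=H_h(\varphi-tv_h)=h\Delta_g(\varphi-tv_h),
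\]
and the right-hand side has the stated sign. \QED

\begin{prop}\label{eig}
We have $\mu_h\geq\min r$ and $\limsup_{h\to0}\mu_h\leq\Lambda$.
\end{prop}

\Proof The first inequality is Lemma \ref{touch} with $\varphi=1$, at a maximum
point of $v_h$. For the second, fix $P\in Z$ and $\nu>\Lambda(P)$. For
$0<\eta<1$ the function $\varphi=G_P-\eta$ satisfies
\[
(H_P-\nu)\varphi=-\big(\nu-\Lambda(P)\big)G_P-\eta\,\big(q_P+r(P)-\nu\big).
\]
Outside the compact set $\{q_P+r(P)\leq\nu\}$ both terms on the right are
negative. On that set the first term is bounded above by a negative constant. So
we can fix $\eta$ small enough that $(H_P-\nu)\varphi<0$ on $\R^m$.

The ellipsoid $D=\{\varphi\geq0\}$ is compact, so for small $h$ we also have
$(H_h-\nu)\varphi<0$ on $D$, in the variable $y$. The quotient
$\varphi/w_{P,h}$ vanishes on $\partial D$ and is positive inside, so it has an
interior maximum. At that point $\varphi>0$, and Lemma \ref{touch} gives
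$\mu_h\varphi\leq H_h\varphi<\nu\varphi$. Hence $\mu_h<\nu$ for small $h$. \QED

\begin{prop}\label{decay}
There is a constant $C$ such that $v_h\leq Ce^{-aW/h}$ on $V$ for all small $h$.
In particular
\begin{equation}\label{gauss}
w_{P,h}(y)\leq Ce^{-a\kappa|y|^2}\qquad\text{for all }P\in Z,\ y\in\R^m .
\end{equation}
\end{prop}

\Proof Let $\varphi=e^{-aW/h}$ and let $x_0$ be a point of $V$ where
$\varphi/v_h$ is smallest. By Lemma \ref{touch} and (\ref{W}), at $x_0$,
\[
\mu_h\geq\frac{H_h\varphi}{\varphi}
=\frac{W-a^2|\nabla W|_g^2}{h}-a\Delta_gW+r
\geq\frac W{2h}-a\Delta_gW+r .
\]
By Proposition \ref{eig}, $\mu_h$ is bounded for small $h$. So
$W(x_0)/h\leq M$ with $M$ independent of $h$. Therefore, everywhere on $V$,
\[
\frac{v_h}{\varphi}\leq\frac{v_h(x_0)}{\varphi(x_0)}\leq e^{aM}.
\]
The bound (\ref{gauss}) follows, since $W\geq\kappa|x|^2$ on $B_P(\delta)$. \QED

\begin{prop}\label{liou}
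Let $w\geq0$ be a $C^2$ function on $\R^m$ which tends to $0$ at infinity and
solves $H_Pw=\lambda w$ with $\lambda\leq\Lambda(P)$. Then $w=fG_P$ for a
constant $f\geq0$, and $f=0$ unless $\lambda=\Lambda(P)$.
\end{prop}

\Proof Put $U=q_P+r(P)-\Lambda(P)$. The set $K=\{U\leq0\}$ is compact and
contains $0$. Let $f=\max_K(w/G_P)$ and $z=fG_P-w$. Then $z$ is nonnegative on
$K$, vanishes at a point of $K$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{z}
\Delta_Ez+Uz=\big(\Lambda(P)-\lambda\big)w\geq0 .
\end{equation}
If $z$ took a negative value, it would have a negative minimum outside $K$.
There $\Delta_Ez\leq0$ and $Uz<0$, contrary to (\ref{z}). So $z\geq0$, and (A)
gives $z\equiv0$. Now (\ref{z}) reads $(\Lambda(P)-\lambda)fG_P=0$. \QED

\subsection{Proof of the main theorem}\label{proof}

By Proposition \ref{eig} we can extract a subsequence with
$\mu_{h_n}\to\lambda\leq\Lambda$. By (B) we can extract again so that
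$w_{P,h_n}\to w_P$ in the $C^\infty$ topology for each of the finitely many
$P\in Z$, with $H_Pw_P=\lambda w_P$ and $0\leq w_P\leq1$. By (\ref{gauss}) and
dominated convergence, the convergence also holds in $L^2(\R^m)$. This proves
(i) and (ii).

By (\ref{gauss}), $w_P$ tends to $0$ at infinity. Since
$\lambda\leq\Lambda\leq\Lambda(P)$, Proposition \ref{liou} gives $w_P=f_PG_P$,
where $f_P=w_P(0)\in[0,1]$, and
\begin{equation}\label{sel}
f_P>0\quad\Longrightarrow\quad\lambda=\Lambda=\Lambda(P).
\end{equation}
This proves (iii).

Let $Q_n$ be any global maximum point of $v_{h_n}$. Since $v_{h_n}(Q_n)=1$,
Proposition \ref{decay} gives $W(Q_n)=O(h_n)$. So the limit points of $Q_n$,
which exist by compactness, lie in $Z$. This proves (vi). Let $P$ be one of
them. Along a subsequence converging to $P$, write $Q_n=\sqrt{h_n}\,y_n$ in the
coordinates at $P$. Then $w_{P,h_n}(y_n)=1$, so $y_n$ is bounded by
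(\ref{gauss}). Every limit point $y^*$ of $y_n$ satisfies $f_PG_P(y^*)=1$, which
forces $f_P=1$ and $y^*=0$. Together with (\ref{sel}), this proves (iv) and (v).

We have also shown that any sequence $h\to0$, with any choice of maximum points
$Q$, has a subsequence along which $\mu_h\to\Lambda$ and
$d_g(Q,Z_*)/\sqrt h\to0$. This is the last assertion. \QED

\subsection{The limit measures}

\begin{theorem}\label{weights}{\bf Weights.}
Along a subsequence as in Theorem \ref{main}, we have
$f_P=\lim_n\sup_{B_P(\delta)}v_{h_n}$, and for every continuous function $\psi$
on $V$,
\begin{equation}\label{mass}
\lim_{n\to\infty}h_n^{-m/2}\int_V\psi\,v_{h_n}^2\,dvol_g
=\pi^{m/2}\sum_{P\in Z_*}\psi(P)\,f_P^2\prod_{i=1}^m\lambda_i(P)^{-1/4}.
\end{equation}
Consequently the measures $v_{h_n}^2dvol_g/\int_Vv_{h_n}^2dvol_g$ converge
weakly to $\sum_{P\in Z_*}\gamma_P\delta_P$, where
\[
\gamma_P=\frac{f_P^2\prod_i\lambda_i(P)^{-1/4}}
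{\sum_{R\in Z_*}f_R^2\prod_i\lambda_i(R)^{-1/4}} .
\]
\end{theorem}

\Proof Locally uniform convergence and (\ref{gauss}) show that
$w_{P,h_n}\to f_PG_P$ uniformly on $\R^m$, which gives the formula for $f_P$.
Outside the balls $B_P(\delta)$ we have $v_h\leq Ce^{-a\kappa\delta^2/h}$, so
this region does not contribute to (\ref{mass}). The contribution of
$B_P(\delta)$ is
\[
\int_{|y|<\delta/\sqrt{h_n}}\big(\psi\sqrt{\det g}\,\big)(\sqrt{h_n}\,y)\;
w_{P,h_n}(y)^2\,dy .
\]
By dominated convergence it tends to $\psi(P)f_P^2\int_{\R^m}G_P^2\,dy$, and
$\int_{\R^m}G_P^2\,dy=\pi^{m/2}\prod_i\lambda_i(P)^{-1/4}$. Since $f_P=0$ off
$Z_*$, this proves (\ref{mass}). For $\psi=1$ the limit is positive, because
some $f_P$ equals $1$, and we divide by it. \QED

\noindent{\bf Remark.} Every sequence has a subsequence as in Theorem
\ref{main}, so every limit measure has the form above. The converse, suggested
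by the equality signs in \cite[Theorems 3(ii) and 5(i)]{HK}, is false in
general: if there are two wells and an isometry preserving the data exchanges
them, both weights equal $1/2$.

\section{Blow up analysis for a gradient field}

For a smooth function $\mathcal L$ on $V$, put
\[
\Omega=b-\nabla\mathcal L,\qquad
\Psi=\tfrac14|\nabla\mathcal L|_g^2+\tfrac12(\nabla\mathcal L,\Omega)_g ,
\]
and let $v_\epsilon$ be the multiple of $e^{-\mathcal L/2\epsilon}u_\epsilon$
whose maximum is $1$. The identity
\[
\Delta_g(e^Fv)=e^F\big(\Delta_gv-2(\nabla F,\nabla v)_g
+(\Delta_gF-|\nabla F|_g^2)\,v\big),
\]
with $F=\mathcal L/2\epsilon$, turns (\ref{eq}) into
\begin{equation}\label{gauge}
\epsilon\Delta_gv_\epsilon+(\Omega,\nabla v_\epsilon)_g
+\Big(\frac\Psi\epsilon+c+\frac12\Delta_g\mathcal L\Big)v_\epsilon
=\lambda_\epsilon v_\epsilon .
\end{equation}

In this section $b=\nabla\phi$ with $\phi$ a Morse function, $c$ is any smooth
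function, and $\mathcal L=\phi$. At a critical point $P$ we take normal
coordinates in which the Hessian of $\phi$ is diagonal, with entries
$\sigma_i(P)$. The topological pressure is
\[
\mathrm{Pr}=\min_{\nabla\phi(P)=0}
\Big(c(P)-\sum_{i=1}^m\min\big(0,\sigma_i(P)\big)\Big),
\]
and $S$ denotes the set of critical points where the minimum is attained.

\begin{theorem}\label{grad}{\bf Gradient fields.}
As $\epsilon\to0$, $\lambda_\epsilon$ tends to $\mathrm{Pr}$ and the global
maximum points of $v_\epsilon$ are at distance $o(\sqrt\epsilon)$ from $S$.
Every sequence $\epsilon\to0$ has a subsequence along which the following holds.
\begin{itemize}
\item[(i)] At each critical point $P$, the blow-up $v_\epsilon(\sqrt\epsilon\,y)$
converges in $L^2(\R^m)$ and in the $C^\infty$ topology to
$f_P\exp\big(-\frac14\sum_i|\sigma_i(P)|y_i^2\big)$, with $0\leq f_P\leq1$.
\item[(ii)] $f_P=0$ if $P\notin S$, and $f_P=1$ if $P$ is a limit point of
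global maximum points. The latter happens for at least one $P$.
\item[(iii)] The measures $\epsilon^{-m/2}v_\epsilon^2\,dvol_g$ converge weakly
to
\[
(2\pi)^{m/2}\sum_{P\in S}f_P^2\prod_{i=1}^m|\sigma_i(P)|^{-1/2}\,\delta_P .
\]
\end{itemize}
In particular, if $f_P=1$ for all $P\in S$, the weights of the limit probability
measure are proportional to $\prod_i|\sigma_i(P)|^{-1/2}$.
\end{theorem}

\Proof Here $\Omega=0$, so (\ref{gauge}) is (\ref{H}) with
\[
h=\epsilon,\qquad W=\tfrac14|\nabla\phi|_g^2,\qquad
r=c+\tfrac12\Delta_g\phi,\qquad\mu_h=\lambda_\epsilon .
\]
The set $Z$ is the critical set of $\phi$, and $\lambda_i(P)=\sigma_i(P)^2/4>0$.
Since $\Delta_g\phi(P)=-\sum_i\sigma_i(P)$, we get
\[
\Lambda(P)=c(P)+\frac12\sum_i\big(|\sigma_i(P)|-\sigma_i(P)\big)
=c(P)-\sum_i\min\big(0,\sigma_i(P)\big).
\]
Thus $\Lambda=\mathrm{Pr}$ and $Z_*=S$, and Theorems \ref{main} and
\ref{weights} apply. \QED

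\noindent{\bf Remark.} If $v_\epsilon$ is normalized in $L^2$ instead, (iii)
says that $\epsilon^{m/2}\max v_\epsilon^2$ tends to the inverse of the total
mass of the measure displayed there. This limit, which appears in
\cite[Theorem 6]{HK}, is asserted here along the subsequence only.

\section{The general case}

Let $\Omega$ be a Morse-Smale field. Its recurrent set $\mathcal R$ is the union
of finitely many stationary points $P_i$ and periodic orbits $\Gamma_j$. As in
\cite{HK}, the drift is $b=\Omega+\nabla\mathcal L$, where $\mathcal L$ is a
given \emph{special Lyapunov function} of $\Omega$. This means that the function
$\Psi$ in (\ref{gauge}) is zero on $\mathcal R$ and positive elsewhere.

\begin{theorem}\label{ms}{\bf Morse-Smale fields.}
Every weak limit, as $\epsilon\to0$, of the probability measures
\[
\rho_\epsilon=\frac{e^{-\mathcal L/\epsilon}u_\epsilon^2\,dvol_g}
{\int_Ve^{-\mathcal L/\epsilon}u_\epsilon^2\,dvol_g}
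\]
has the form $\sum_i\gamma_i\delta_{P_i}+\sum_j\nu_j$, where $\gamma_i\geq0$,
each $\nu_j$ is a nonnegative measure carried by $\Gamma_j$, and the total mass
is $1$.
\end{theorem}

\Proof Evaluating (\ref{eq}) at a minimum point of $u_\epsilon$ gives
$\lambda_\epsilon\leq\max c$. Multiply (\ref{gauge}) by $v_\epsilon$, integrate
by parts, and drop the nonnegative term
$\epsilon\int_V|\nabla v_\epsilon|_g^2\,dvol_g$. Since $\rho_\epsilon$ is
proportional to $v_\epsilon^2\,dvol_g$, we obtain
\[
\int_V\Psi\,d\rho_\epsilon\leq\epsilon\int_V\Big(\lambda_\epsilon-c
-\tfrac12\Delta_g\mathcal L+\tfrac12\operatorname{div}\Omega\Big)d\rho_\epsilon
\leq C\epsilon .
\]
As $V$ is compact, a weak limit $\rho$ is a probability measure, and it
satisfies $\int_V\Psi\,d\rho=0$. It is therefore carried by
$\{\Psi=0\}=\mathcal R$. Restricting $\rho$ to each $P_i$ and each $\Gamma_j$
gives the decomposition. \QED

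\subsection{Final remark}

The function $\mathcal L$ is part of the hypotheses of Theorem \ref{ms}, here as
in \cite{HK}, and we have not revisited its construction. Nor have we considered
the next term in the expansion of $\lambda_\epsilon$ \cite[Theorem 4]{HK}. When
$Z_*$ is a single point, Theorem \ref{main} gives $f_P=1$ there, and the whole
family converges. When $Z_*$ has several points, the factors $f_P$ depend on
finer data than the Hessians and are left undetermined, as they are in
\cite{HK}.

\end{document}
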